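\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\res{{\upharpoonright}}
\newcommand\is{\unlhd}
\newcommand\OR{{\mathrm{OR}}}
\newcommand\ult{{\mathrm{ult}}}
\newcommand\Hull{{\mathrm{Hull}}}
\newcommand\ran{{\mathrm{ran}}}
\newcommand\crit{{\mathrm{crit}}}
\newcommand\card{{\mathrm{card}}}
\newcommand\cf{{\mathrm{cf}}}
\newcommand\lh{{\mathrm{lh}}}
\newcommand\rS{{\mathrm{r}\Sigma}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\pow{{\wp}}
\newcommand\lra{\longrightarrow}

\begin{document}

\title{Covering for weasels with the correct cardinals}
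\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the Jensen covering lemma, a universe with the same cardinals as $L$
has the same cofinalities as $L$. This fails for richer inner models.
Prikry \cite{Pr} gave a measurable cardinal cofinality $\omega$ without
collapsing cardinals, and Magidor \cite{Ma} obtained uncountable
cofinalities from sequences of measures. The covering lemmas of Dodd and
Jensen and of Mitchell (see \cite{Mi}) show that, over small core models,
measures are the only source of such changes. The strongest result of this
kind is due to Mitchell and Schimmerling \cite{MiSch}. If there is no inner
model with a Woodin cardinal, $\kappa>\omega_2$ is regular in $K$, and
$\cf(\kappa)<\card(\kappa)$, then $\kappa$ is measurable in $K$, with
Mitchell order at least $\cf(\kappa)$ when this cofinality is uncountable.
Schimmerling and Zhang \cite{SchZh} go on to find maximal Prikry sequences
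under the same anti-large cardinal hypothesis.

Schimmerling and Woodin \cite{SchW} proved a covering theorem that puts no
bound on the large cardinals in the levels of a weasel $W=L[\vec E]$. They
took it as evidence that Prikry forcing is the one real obstacle to
Jensen's theorem. Their weasels are lower-part, however, so no extender on
$\vec E$ is total. Two difficulties arise if total extenders are allowed
freely. An outer model need not know how to iterate $W$, so the comparison
with which covering proofs begin may be unavailable. And if $W$ has a Woodin
cardinal, then the stationary tower singularizes cardinals that are not
measurable.

In this paper we show that, as long as cardinals are preserved, measures
are the only obstacle in every weasel. Let $W$ be an iterable
Mitchell-Steel weasel with the same cardinals as $V$. We prove the following.
\begin{itemize}
\item If $\kappa$ is regular in $W$ and singular in $V$, then $\kappa$ is
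measurable in $W$. If $\cf(\kappa)$ is uncountable, then
$o^W(\kappa)\geq\cf(\kappa)$. If $o^W(\kappa)=1$, then $V$ contains a
Prikry sequence for $\kappa$ over $W$.
\item If the Jensen covering property fails for $W$, then it first fails
at a measurable cardinal of $W$ or at a limit of such cardinals.
\end{itemize}
There is no smallness assumption on $W$ or on $V$. The weasel may have
Woodin, strong and superstrong cardinals, and it need not be iterable in
$V$. In particular, we obtain an exact description of the changes of
cofinality that can be forced over a weasel without collapsing cardinals.
Unlike \cite{MiSch}, we assume that cardinals are preserved; at this level
of generality some such hypothesis is necessary.

We never compare $W$ with one of its hulls. Instead we form the fine
structural scale of $W$ at $\kappa$ and ask for its exact upper bound in
$V$. If the bound is too small, then either it collapses $\kappa^+$ or it
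points to a better scale. If the bound is as large as possible, then
adding one ordinal to a suitable hull adds no subsets of its projectum.
A theorem of Schlutzenberg \cite{Schl} then turns that ordinal into a
finite iteration, and the iteration supplies the measures.

The fine structure is collected in \S2, and the scale is analyzed in \S3.
The theorem on cofinalities is proved in \S4, and the covering theorem
in \S5.

Several ingredients are borrowed. The approximations in \S2 come from
Jensen's proof of $\square$ and its extensions in \cite{Sch},
\cite{MiSchSt} and \cite{SchZe}. Fine structural scales are studied in
\cite{DJS} and \cite{AB}. Lemma~3.7 is a case of theorems of Gitik
\cite{Gi} and of D\v zamonja and Shelah \cite{DzSh}. Recovering a measure
from a sequence of smaller measures is an idea of Mitchell, also used in
\cite{MiSch}, and Lemma~4.2 is modeled on the stacking arguments of
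\cite{JSSS}.

\section{Collapsing levels}

Our premice are those of \cite{MiSt} and \cite{St}, except that extenders
of superstrong type are allowed, as in \cite{Schl}. A weasel is a proper
class premouse, and its levels are its proper initial segments. We write
$\cM|\alpha$ for the initial segment of height $\alpha$ and
$\cM\|\alpha$ for its passive part. If $\delta$ is the largest cardinal
of $\cM$, then $(\delta^+)^\cM$ means $\OR^\cM$. The fine structure of a
type III premouse is that of its squash. In $\rS_{k+1}$ hulls and
theories, the parameters $p_1,\dots,p_k$ are always allowed as constants.
A finite set $q$ of ordinals is solid iff, for each $u\in q$, the premouse
contains its own $\rS_{k+1}$ theory in parameters
$u\cup(q\setminus(u+1))$.

\begin{definition}
A weasel $W$ is {\bf weakly iterable} iff, in some transitive model of ZFC
containing $W$, every countable premouse that embeds elementarily into a
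level of $W$ is $(\omega,\omega_1+1)$-iterable.
\end{definition}

The model may be $W$, or $V$, or neither. So an iterable weasel is weakly
iterable, and it stays so after forcing. Fix a weakly iterable $W$ for the
rest of the paper. We use its iterability only through the following known
facts, which are statements about $W$ alone.

\begin{theorem}
The following hold in $W$ for every level $\cN$.
\begin{list}{}{}
\item[(a)] Let $\cH$ be $(k+1)$-sound with
$\rho=\rho_{k+1}(\cH)<\rho_k(\cH)$, and let $\pi:\cH\lra\cN$ be a weak
$k$-embedding that is the identity on $\rho$. If $\rho$ does not index an
extender, then $\cH\is\cN$.
\item[(b)] Let $\cN$ have last extender $F$, with critical point $\mu$.
Then $\ult(\cN\|(\mu^+)^\cN,F)$ is wellfounded. If $\cN$ is type II and
$(\mu^+)^\cN<\rho=\rho_1(\cN)$, then there is a finite set $t$ of
ordinals $\geq\rho$ such that $\rho\cup t$ generates $F$ and
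$F\res(u\cup(t\setminus(u+1)))\in\cN$ for all $u\in t$.
\item[(c)] Let $\cH$ be $k$-sound, with a weak $k$-embedding into $\cN$.
Suppose that $\cH=\Hull^\cH_{k+1}(\rho_{k+1}(\cH)\cup\{x\})$ for some
$x$. Then $\cH$ is the last model of a finite $k$-maximal iteration tree
on its $(k+1)$st core. The main branch does not drop, and its embedding is
the core map.
\end{list}
\end{theorem}

Part (a) is condensation, which goes back to \cite[\S8]{MiSt}. The other
alternatives in the condensation theorem of \cite{Schl} require that
$\rho$ be an index, that $\rho_{k+1}(\cH)<\rho$, or that $\cH$ be a core
of $\cN$, and in the last case $\cH=\cN$. Part (b) is Steel's theorem on
Dodd soundness \cite[\S3]{Sch}. Part (c) is Schlutzenberg's theorem on
projectum-finite generation. All three are proved in \cite{Schl} for
$(k,\omega_1+1)$-iterable premice, with no smallness condition. They
transfer to $W$ by taking a countable hull, in $W$, of a counterexample.

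For the rest of this section we work in $W$. We often use the following
observation.
\begin{list}{}{}
\item[$(*)$] Let $\gamma$ be a cardinal, and let $\cH$ be a $k$-sound
premouse that agrees with $W$ below $\gamma$, with $\gamma<\rho_k(\cH)$.
Suppose that $\cH=\Hull_{k+1}^\cH(\gamma\cup q)$, where $q$ is solid and
disjoint from $\gamma$. Then $\cH$ is $(k+1)$-sound with projectum
$\gamma$ and standard parameter $q$.
\end{list}
The projectum is not below $\gamma$ because $\cH$ contains all bounded
subsets of $\gamma$.

Let $\cP$ be sound with $\delta=\rho_{k+1}(\cP)<\rho_k(\cP)$. We write
$T(\cP)$ for the $\rS_{k+1}$ theory of $\cP$ in parameters from $\delta$,
with a constant for $p_{k+1}(\cP)$ and with $k$ recorded in each
statement. It determines $\cP$ and does not belong to $\cP$. We code it as
a subset of $\delta$ in such a way that, for cardinals $\gamma<\delta$,
the set $T(\cP)\cap\gamma$ is its restriction to parameters from $\gamma$.
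As usual, $T(\cP)$ is the increasing union of the uniformly definable sets
$T^\beta(\cP)\in\cP$, for $\beta<\rho_k(\cP)$, consisting of the
statements that have a witness below $\beta$.

\begin{lemma}
Let $\cP$, $\delta$ and $k$ be as above, and let $p=p_{k+1}(\cP)$. If
$k=0$ and $\cP$ is type I or II, assume that its last extender has
critical point $\geq\delta$. Let $\sigma:\cP\lra\cM$ be elementary, and
let $\sigma''\delta\subseteq A\subseteq\sigma(\delta)$. Let $\cR$ be the
$k$-ultrapower of $\cP$ by the extender derived from $\sigma$ with
coordinates in $A$. Let $i:\cP\lra\cR$ and $\pi:\cR\lra\cM$ be the
canonical maps.
\begin{list}{}{}
\item[(a)] $\cR$ is a $k$-sound premouse of the same type as $\cP$,
$i$ is a $k$-embedding, and $\pi$ is a weak $k$-embedding.
\item[(b)] $\cR=\Hull^\cR_{k+1}(\pi^{-1}[A]\cup i(p))$, and $i(p)$ is
solid.
\item[(c)] The elements of $\ran(\pi)$ in $\cM\|(\sigma(\delta)^+)^\cM$
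are the sets $\sigma(\varphi)(b)$, where $\varphi\in\cP\|(\delta^+)^\cP$
and $b\in A^{<\omega}$.
\item[(d)] The $\rS_{k+1}$ theory of $\cR$ in parameters from $i(\delta)$,
with a constant for $i(p)$, is
$\bigcup_{\beta<\rho_k(\cP)} i(T^\beta(\cP))$.
\end{list}
\end{lemma}

This is the standard theory of fine ultrapowers. We need it when
$A=\sigma(\delta)$, for which see \cite[Lemma~2.5.1]{MiSchSt}, and when
$\sigma$ has critical point $\delta$, for which see \cite[\S4]{MiSt}.
Clause (d) holds because $i$ is cofinal in $\rho_k(\cR)$.

\begin{definition}
An uncountable cardinal $\gamma$ is {\bf suitable} iff it is not the
successor of an inaccessible cardinal. Let $\gamma$ be suitable.
For $\gamma<\xi<\gamma^+$, let $\cN_\xi$ be the first level of height
$\geq\xi$ that projects to $\gamma$. Let $S_\gamma$ be the club of
$\xi<\gamma^+$ that are limits of heights of levels projecting to
$\gamma$.

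An ordinal $\xi\in S_\gamma$ is {\bf exceptional} iff $\cN_\xi$ has a last
extender $F$ with $\crit(F)<\gamma$, and either $\cN_\xi$ is type II with
$\rho_1(\cN_\xi)=\gamma$, or $\cN_\xi$ is type III with $\nu(F)=\gamma$.
Otherwise $\xi$ is {\bf ordinary}.
\end{definition}

If $\xi\in S_\gamma$, then $\xi=(\gamma^+)^{\cN_\xi}$. Suppose that $\xi$
is ordinary. Since $\gamma$ is suitable, $\xi$ does not index an extender,
and $\cN_\xi$ satisfies the hypotheses on $\cP$ in Lemma~2.3 with
$\delta=\gamma$. We write $k(\xi)$, $p(\xi)$ and $T(\xi)$ for its degree
$k$, its parameter $p_{k+1}$ and its theory, and we put
$$H_\xi(X)=\Hull^{\cN_\xi}_{k(\xi)+1}(X\cup p(\xi)).$$
The next two lemmas describe the approximations to $\cN_\xi$ in the two
cases.

\begin{lemma}
Let $\xi\in S_\gamma$ be ordinary, with $\cf(\xi)>\omega$. Then there is a
club $c\subseteq\xi$ of ordinary points of $S_\gamma$ such that
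$\langle T(\zeta)\mid\zeta\in c\rangle$ is increasing under inclusion and
has union $T(\xi)$.
\end{lemma}

\begin{proof}[Proof of Lemma 2.5]
Put $\cN=\cN_\xi$, $k=k(\xi)$ and $\lambda=\cf(\xi)$. Choose a continuous
chain $\langle Y_\eta\mid\eta<\lambda\rangle$ of elementary substructures
of $\cN$, of size $<\lambda$ and containing $\gamma$, such that the
ordinals $\zeta_\eta=\sup(Y_\eta\cap\xi)$ increase to $\xi$. Note that
$\zeta_\eta\in S_\gamma$.

Apply Lemma~2.3 to the uncollapse of $Y_\eta$, with $A=\gamma$. By $(*)$,
the resulting $\cR$ is $(k+1)$-sound with projectum $\gamma$. By 2.3(c),
$(\gamma^+)^\cR=\zeta_\eta$. So $\cR=\cN_{\zeta_\eta}$ by 2.2(a), and
$\zeta_\eta$ is ordinary by 2.3(a). By 2.3(d),
$$T(\zeta_\eta)=\bigcup\{T^\beta(\cN)\mid
\beta\in Y_\eta\cap\rho_k(\cN)\}.$$
Thus these theories increase and are contained in $T(\xi)$.

Given $\beta<\rho_k(\cN)$, repeat the construction with a second chain
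whose first member contains $\beta$. The two chains produce the same
$\zeta_\eta$ for club many $\eta$, and then
$T^\beta(\cN)\subseteq T(\zeta_\eta)$. So the union is $T(\xi)$.
\end{proof}

\begin{lemma}
Let $\xi\in S_\gamma$ be exceptional, and let $\mu$ be the critical point
of the last extender of $\cN_\xi$. Then $\mu$ is measurable and
$\cf(\xi)=\mu^+$. Moreover, there are $m<\omega$, a club
$d\subseteq S_\mu$, and an increasing continuous map $a\mapsto a^*$ from
$d$ onto a club in $S_\gamma\cap\xi$, with the following property.
If $a\in d$ is ordinary, then so is $a^*$, $k(a^*)=k(a)$, and there is a
$k(a)$-embedding
$$i:\cN_a\lra\cN_{a^*}$$
such that $\crit(i)=\mu$, $i(\mu)\geq\gamma$, and $i(p(a))$ is $p(a^*)$
with its $m$ least elements removed.
\end{lemma}

\begin{proof}[Proof of Lemma 2.6]
Let $F$ be the last extender of $\cN_\xi$. It is total because
$\mu<\gamma$. So $\mu$ is measurable, and $\mu^+<\gamma$ by suitability.
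Let $j:W\|\mu^+\lra M$ be the ultrapower map by $F$. Then
$\xi=(\gamma^+)^M$ and $M\|\xi=W\|\xi$. Let $t$ be given by 2.2(b) if
$\cN_\xi$ is type II, and let $t=\emptyset$ otherwise. Put $m=|t|$ and
$A=\gamma\cup t$. For $a<\mu^+$ with $W\|a\prec W\|\mu^+$, put
$$X_a=\{j(\varphi)(b)\mid\varphi\in W\|a\ \land\ b\in A^{<\omega}\}.$$
These sets form a continuous elementary chain with union $M$. Since
$j\res(W\|a)\in M$, each $X_a$ belongs to $M$ and has size $\gamma$ there.

For all large $a$, the set $X_a$ contains $\gamma$ and the finitely many
fragments of $F$ named in 2.2(b). Then $a^*=X_a\cap\xi$ is an element of
$S_\gamma\cap\xi$. Let $d$ be a club of such $a$ on which $a\mapsto a^*$
is strictly increasing. This shows that $\cf(\xi)=\mu^+$.

Let $a\in d$ be ordinary, and put $\cP=\cN_a$ and $k=k(a)$. Apply
Lemma~2.3 to $j\res\cP:\cP\lra j(\cP)$ and $A$. The resulting $\cR$ and
$\pi$ belong to $M$, because $j\res\cP$ does. By 2.3(c),
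$\ran(\pi)\cap j(W\|a)=X_a$. Hence $(\gamma^+)^\cR=a^*$ and
$i(\mu)\geq\gamma$.

We claim that $q=i(p(a))\cup\pi^{-1}(t)$ is solid. The elements of
$\pi^{-1}(t)$ lie below $i(\mu)$, and so below those of $i(p(a))$. By
2.3(b), only they need to be considered. Let $u\in t$ and
$B=u\cup(t\setminus(u+1))$. Let $T_u$ be the set of statements in
$$\bigcup_{\beta<\rho_k(\cP)}j(T^\beta(\cP))$$
whose parameters lie in $B$. Membership in $T_u$ is decided by $F\res B$,
so $T_u$ is definable in $M$ from $\cP$, $B$ and $F\res B$. Hence
$T_u\in X_a$. By 2.3(d), $\pi^{-1}(T_u)\in\cR$ is the solidity witness
for $\pi^{-1}(u)$.

By 2.3(b) and $(*)$, $\cR$ is $(k+1)$-sound with projectum $\gamma$ and
standard parameter $q$. Now 2.2(a) holds in $W\|\mu^+$, and hence in $M$.
So $\cR\is j(\cP)$. Since $\cR$ projects to $\gamma$, it is a level of
$M\|\xi=W\|\xi$. Thus $\cR=\cN_{a^*}$, and $a^*$ is ordinary by 2.3(a).
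\end{proof}

We shall also need to read measures off a finite iteration. By the
{\bf measures of $\cM$ on $\delta$} we mean the normal measures of the
type I extenders on the $\cM$-sequence, including the last extender, that
have critical point $\delta$ and are total over $\cM$. We list them in
order of index as $U^\cM(\delta,\zeta)$ for $\zeta<o^\cM(\delta)$. By
coherence, they increase in the Mitchell order, and for $\eta<\delta$,
$$\{\gamma<\delta\mid o^\cM(\gamma)=\eta\}\in U^\cM(\delta,\zeta)
\ \Longleftrightarrow\ \zeta=\eta.\eqno(1)$$

\begin{lemma}
Let $\cT$ be a finite $k$-maximal tree on $\cC$ with last model $\cH$.
Suppose that the main branch does not drop, that its embedding $e$ has
critical point $\delta$, and that $(\delta^+)^\cC<\OR^\cC$. Then the
measures of $\cH$ on $\delta$ form an initial segment of the measures of
$\cC$ on $\delta$. Moreover,
$\{z\in\pow(\delta)\cap\cC\mid\delta\in e(z)\}$ is a measure of $\cC$ on
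$\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma 2.7]
Put $b=(\delta^+)^\cC$ and $G=E^\cT_0$. The models $\cC$ and $\cH$ agree
below $b$ and are passive at $b$, so $\lh(G)>b$.

Let $\cM$ be a model of $\cT$ after the first. Let $E$ be a type I
extender on the $\cM$-sequence with critical point $\delta$, such that $b$
is the largest cardinal of $\cM|\lh(E)$. We claim that $\lh(E)<\lh(G)$.
If $\lh(G)$ is a cardinal of $\cM$, this is clear. Otherwise $G$ has
superstrong type and $\lh(G)=\OR^\cM$. Then $\cM$ has an inaccessible
largest cardinal, so again $\lh(E)<\lh(G)$.

All models of $\cT$ agree below $\lh(G)$, so the first assertion follows.
For the second, consider the first extender used along the main branch.
By the initial segment condition, its normal measure is on the sequence of
the model from which it was taken. Either that model is $\cC$, or the
claim applies.
\end{proof}

\section{The scale at a singular cardinal}

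From now on, cardinals, cofinalities and stationarity are understood in
$V$ unless we say otherwise. The notions defined in \S2 keep their meaning
in $W$.

\begin{definition}
$W$ is {\bf correct at $\kappa$} iff there is a cardinal
$\kappa_0<\kappa$ such that every cardinal of $W$ in the interval
$[\kappa_0,(\kappa^{++})^W]$ is a cardinal.
\end{definition}

Throughout this section, $\kappa$ is a singular cardinal at which $W$ is
correct, and $\nu=\cf(\kappa)$. We take $\kappa_0>\nu$. For cardinals
$\gamma\in[\kappa_0,\kappa]$, the notation $\gamma^+$ is unambiguous.

Let $\tau=\theta^{++}$, where $\theta$ is a cardinal with
$\kappa_0\leq\theta<\kappa$. If $\mu<\kappa$ is inaccessible in $W$, then
$\cf((\mu^+)^W)\neq\tau$. So by Lemma~2.6,
$$\mbox{no ordinal $\xi<\kappa^+$ of cofinality $\tau$ is exceptional.}
\eqno(2)$$
Let $O$ be the set of ordinary points of $S_\kappa$. We fix one such
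$\tau$, and say that something holds for {\bf almost all $\alpha$} iff it
holds for all $\alpha$ of cofinality $\tau$ in some club subset of
$\kappa^+$. Almost all $\alpha$ belong to $O$ and satisfy
$W\|\alpha\prec W\|\kappa^+$. For such $\alpha$ we have
$\alpha<\OR^{\cN_\alpha}$.

For $\beta\in O$ and $X\subseteq\kappa$, put
$$\cA_\beta(X)=\{y\cap\kappa\mid y\in H_\beta(X)\}.$$
For cardinals $\gamma\in[\kappa_0,\kappa)$, let $f^X_\beta(\gamma)$ be the
least $a$ such that $x\cap\gamma\in W\|a$ for every
$x\in\cA_\beta(\gamma\cup X)$. If $\card(X)\leq\gamma$, then
$f^X_\beta(\gamma)<\gamma^+$. We write $f_\beta$ for $f_\beta^\emptyset$.

The letter $\Gamma$ will always denote an unbounded subset of
$\kappa\setminus\kappa_0$ of order type $\nu$ that consists of suitable
cardinals. We write $f<^*g$ iff $f(\gamma)<g(\gamma)$ for all large
$\gamma\in\Gamma$.

\begin{definition}
$\Gamma$ is {\bf full} iff for every
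$h\in\prod_{\gamma\in\Gamma}\gamma^+$, there is a $\beta\in O$ such that
$h<^*f_\beta$.
\end{definition}

\begin{theorem}
Let $\kappa$ be a singular cardinal at which $W$ is correct.
\begin{list}{}{}
\item[(a)] If $\kappa$ is not a limit of measurable cardinals of $W$, then
every $\Gamma$ is full.
\item[(b)] If $\kappa$ is regular in $W$, then there is a full $\Gamma$
that is closed in $\kappa$ and has a tail in every club subset of $\kappa$
belonging to $W$.
\end{list}
\end{theorem}

Four lemmas precede the proof.

\begin{lemma}
Let $\beta<\beta'$ be in $O$. For all large suitable $\gamma<\kappa$, the
transitive collapse of $H_\beta(\gamma)$ is the level
$\cN_{f_\beta(\gamma)}$. Its theory is $T(\beta)\cap\gamma$, and its
height is less than $f_{\beta'}(\gamma)$. In particular,
$f_\beta<^*f_{\beta'}$.
\end{lemma}

\begin{proof}[Proof of Lemma 3.4]
Take $\gamma$ so large that $H_\beta(\gamma)$ contains $\kappa$ and the
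solidity witnesses for $p(\beta)$, and $H_{\beta'}(\gamma)$ contains
$T(\beta)$. By $(*)$ and 2.2(a), the collapse $\cC$ of $H_\beta(\gamma)$
is a level of $W$ with projectum $\gamma$ and theory $T(\beta)\cap\gamma$.
Its subsets of $\gamma$ are the sets $x\cap\gamma$ for
$x\in\cA_\beta(\gamma)$. So $(\gamma^+)^\cC=f_\beta(\gamma)$. Finally,
$T(\beta)\cap\gamma$ belongs to $W\|f_{\beta'}(\gamma)$ but not to $\cC$.
\end{proof}

Suppose that $\alpha\in O$ has cofinality $\tau$, and let $c\subseteq\alpha$
be given by Lemma~2.5. Let $h$ be the uniform $\rS_{k(\alpha)+1}$ Skolem
function. For $b\in\kappa^{<\omega}$ and $\zeta<\kappa$, the statements
``$h(b,p)$ is defined'', ``$\zeta\in h(b,p)$'' and
``$\zeta\notin h(b,p)$'' are $\rS_{k(\alpha)+1}$. So $\cA_\alpha(X)$ is
the increasing union of the $\cA_\beta(X)$ for $\beta\in c$. Therefore
$$\langle f^X_\beta(\gamma)\mid\beta\in c\rangle
\mbox{ is nondecreasing with supremum } f^X_\alpha(\gamma),\eqno(3)$$
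for every $\gamma$ and $X$. Since $\tau>\nu$, we obtain the following.
\begin{list}{}{}
\item[(4)] If $h(\gamma)<f^X_\alpha(\gamma)$ for all $\gamma$ in a subset
of $\Gamma$, then there is a single $\beta\in O\cap\alpha$ such that
$h(\gamma)<f^X_\beta(\gamma)$ for all these $\gamma$.
\end{list}

Recall that $g$ is an exact upper bound of a $<^*$-increasing sequence iff
$g$ is an upper bound and every $h<^*g$ is $<^*$ some member of the
sequence. Exact upper bounds are unique modulo bounded sets. We use the
following theorem of Shelah; see \cite[\S10]{Cu} or \cite{Ko}. Let
$\nu^+<\tau<\lambda$, with $\tau$ and $\lambda$ regular, and consider a
$<^*$-increasing sequence of length $\lambda$. Suppose that, for
stationarily many $\alpha$ of cofinality $\tau$, its restriction to
$\alpha$ has an exact upper bound whose values have cofinality $\tau$.
Then the whole sequence has an exact upper bound whose values have
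cofinality $>\tau$.

\begin{lemma}
Fix $\Gamma$.
\begin{list}{}{}
\item[(a)] For almost all $\alpha$, we have $\cf(f_\alpha(\gamma))=\tau$
for all large $\gamma\in\Gamma$.
\item[(b)] $\langle f_\beta\mid\beta\in O\rangle$ has an exact upper bound
$g$ such that $g(\gamma)\leq\gamma^+$ and $\cf(g(\gamma))$ tends to
$\kappa$.
\item[(c)] Let $c_\gamma$ be club in $g(\gamma)$ for each
$\gamma\in\Gamma$. Then for almost all $\alpha$, we have
$f_\alpha(\gamma)\in c_\gamma$ for all large $\gamma\in\Gamma$.
\end{list}
\end{lemma}

\begin{proof}[Proof of Lemma 3.5]
Suppose that the supremum in (3), for $X=\emptyset$, were attained for
unboundedly many $\gamma\in\Gamma$. Then a single $\beta<\alpha$ would
attain it for all of them, contrary to Lemma~3.4. This gives (a).

By (4), $f_\alpha$ is an exact upper bound of the sequence below $\alpha$.
So Shelah's theorem applies. It applies for every choice of $\tau$, and
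(b) follows by uniqueness.

For (c), choose for each $\beta\in O$ a $\beta'\in O$ such that
$\min(c_\gamma\setminus f_\beta(\gamma))<f_{\beta'}(\gamma)$ for all large
$\gamma$. Let $\alpha$ be as in (a) and closed under
$\beta\mapsto\beta'$. Suppose that $f_\alpha(\gamma)\notin c_\gamma$ for
unboundedly many $\gamma$. For all large such $\gamma$, the set
$c_\gamma\cap f_\alpha(\gamma)$ is bounded in $f_\alpha(\gamma)$. By (4),
there is a $\beta<\alpha$ such that
$\min(c_\gamma\setminus f_\beta(\gamma))>f_\alpha(\gamma)$ for all of
them. This contradicts $f_{\beta'}<^*f_\alpha$.
\end{proof}

So $\Gamma$ is full iff $g(\gamma)=\gamma^+$ for all large
$\gamma\in\Gamma$. The next lemma is the heart of the argument.

\begin{lemma}
For all large $\gamma\in\Gamma$, if $g(\gamma)<\gamma^+$, then $g(\gamma)$
is an exceptional point of $S_\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma 3.6]
Suppose that for unboundedly many $\gamma$, the levels below $g(\gamma)$
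that project to $\gamma$ have heights bounded by some
$h(\gamma)<g(\gamma)$. Choose $\beta$ such that $f_\beta$ eventually
exceeds $h$. By Lemma~3.4, the level $\cN_{f_\beta(\gamma)}$ violates the
bound for all large such $\gamma$. Hence, for all large $\gamma$, either
$g(\gamma)=\gamma^+$ or $g(\gamma)\in S_\gamma$.

Now suppose that $g(\gamma)$ is ordinary for unboundedly many $\gamma$.
For these $\gamma$, let $c_\gamma\subseteq g(\gamma)$ be given by
Lemma~2.5. Let $\alpha<\alpha'$ both satisfy 3.5(c). For all large such
$\gamma$, the ordinals $f_\alpha(\gamma)<f_{\alpha'}(\gamma)$ belong to
$c_\gamma$, and so
$$T(\alpha)\cap\gamma=T(f_\alpha(\gamma))\subseteq
T(f_{\alpha'}(\gamma))=T(\alpha')\cap\gamma.$$
Hence $T(\alpha)\subseteq T(\alpha')$. The inclusion is proper, since
$T(\alpha)$ determines $\alpha$. We have found a strictly increasing
$\kappa^+$-sequence of subsets of $\kappa$, which is absurd.
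\end{proof}

When $g(\gamma)$ is exceptional, let $\mu_\gamma<\gamma$ be the measurable
cardinal of $W$ given by Lemma~2.6. Then
$\cf(g(\gamma))\leq(\mu_\gamma^+)^W$. So by 3.5(b), if there are
unboundedly many such $\gamma$, then
$$\mu_\gamma\mbox{ tends to }\kappa.\eqno(5)$$

\begin{lemma}
If $\kappa$ is regular in $W$, then there is a closed unbounded subset of
$\kappa$ of order type $\nu$ that has a tail in every club subset of
$\kappa$ belonging to $W$.
\end{lemma}

\begin{proof}[Proof of Lemma 3.7]
Let $\Delta\subseteq\kappa$ be closed and unbounded of order type $\nu$.
For a club $C\in W$, put
$$\Delta(C)=\{\sup(C\cap\delta)\mid\delta\in\Delta\ \land\
\delta>\min(C)\}.$$
This is a closed unbounded subset of $C$ of order type $\nu$. If the lemma
fails, then for each $C$ there is a club $C'\in W$ containing no tail of
$\Delta(C)$. Choose $\alpha$ of cofinality $\tau$ such that
$W\|\alpha\prec W\|\kappa^+$ and $W\|\alpha$ is closed under
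$C\mapsto C'$. Put $\lambda=\cf^W(\alpha)$. Then $\cf(\lambda)=\tau$, so
$\lambda<\kappa$.

In $W$, fix a sequence $\langle\alpha_\eta\mid\eta<\lambda\rangle$ cofinal
in $\alpha$. Its proper initial segments belong to $W\|\alpha$, since each
is coded there by a bounded subset of $\kappa$. Let $D_\eta$ be the
diagonal intersection of the clubs in $W\|\alpha_\eta$, using the least
enumeration, and put $C_\eta=\bigcap_{\zeta\leq\eta}D_\zeta$. The $C_\eta$
are decreasing clubs in $W\|\alpha$, and their intersection is club. Every
club in $W\|\alpha$ contains a tail of $C_\eta$ for all large $\eta$.

For each $\delta\in\Delta$, the ordinals $\sup(C_\eta\cap\delta)$ are
eventually constant. As $\cf(\lambda)>\nu$, they are all constant from
some $\eta_0$ on. So for $\eta\geq\eta_0$, a tail of $\Delta(C_{\eta_0})$
lies in $C_\eta$. For large $\eta$, this puts a tail of
$\Delta(C_{\eta_0})$ in $C_{\eta_0}'$, a contradiction.
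\end{proof}

\begin{proof}[Proof of Theorem 3.3]
Part (a) follows from Lemma~3.6 and (5). For (b), let $\Gamma$ be given by
Lemma~3.7. After removing an initial segment, it consists of limit
cardinals above $\kappa_0$.

\bigskip
\noindent{\bf Case 1.} {\it $\nu>\omega$.}
\bigskip

The map $\gamma\mapsto\mu_\gamma$ is regressive. If it were defined on a
stationary subset of $\Gamma$, then it would be bounded on a stationary
set, contrary to (5). So by Lemma~3.6, $g(\gamma)=\gamma^+$ on a club
subset of $\Gamma$. This subset is as required.

\bigskip
\noindent{\bf Case 2.} {\it $\nu=\omega$.}
\bigskip

If $g(\gamma)=\gamma^+$ for infinitely many $\gamma$, then we keep these
$\gamma$ and are done. Otherwise, by thinning $\Gamma$, we may assume that
every $g(\gamma)$ is exceptional and that the $\mu_\gamma$ are strictly
increasing and above $\kappa_0$. We shall show that
$\Gamma'=\{\mu_\gamma\mid\gamma\in\Gamma\}$ is as required.

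Let $m_\gamma$, $d_\gamma$ and $a\mapsto a^*$ be given by Lemma~2.6 for
$g(\gamma)$. By Lemma~3.5, for almost all $\alpha$ and all large
$\gamma\in\Gamma$, there is an $a_\alpha(\gamma)\in d_\gamma$ of
cofinality $\tau$ such that
$$f_\alpha(\gamma)=a_\alpha(\gamma)^*.$$
By (2), $a_\alpha(\gamma)$ is ordinary. Lemmas~2.6 and 3.4 give maps
$$\cN_{a_\alpha(\gamma)}\lra\cN_{f_\alpha(\gamma)}\lra\cN_\alpha.$$
Their composition $e_{\alpha,\gamma}$ is $\rS_{k(\alpha)+1}$-elementary
and is the identity on $\mu_\gamma$. It sends $p(a_\alpha(\gamma))$ to
$p(\alpha)$ with its $m_\gamma$ least elements removed. In particular the
$m_\gamma$ are bounded, so we may assume that they have a constant value
$m$.

\bigskip
\noindent{\bf Claim 3.3.1.} {\it $m=0$.}
\bigskip

Suppose not. Let $r_\alpha$ be $p(\alpha)$ with its $m$ least elements
removed. Let $T_\alpha$ be the $\rS_{k(\alpha)+1}$ theory of $\cN_\alpha$
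in parameters from $\kappa$, with a constant for $r_\alpha$. Since
$p(\alpha)$ is solid, $T_\alpha\in W\|\alpha$. By Fodor's lemma, there are
$\alpha<\alpha'$ as above with $T_\alpha=T_{\alpha'}$. For all large
$\gamma$,
$$T(a_\alpha(\gamma))=T_\alpha\cap\mu_\gamma=T(a_{\alpha'}(\gamma)).$$
Hence $a_\alpha(\gamma)=a_{\alpha'}(\gamma)$, and so
$f_\alpha(\gamma)=f_{\alpha'}(\gamma)$. This contradicts Lemma~3.4 and
proves the claim.

\bigskip

Thus the range of $e_{\alpha,\gamma}$ is $H_\alpha(\mu_\gamma)$, and
$a_\alpha(\gamma)=f_\alpha(\mu_\gamma)$ for all large $\gamma$.

The set of $\gamma$ such that $H_\alpha(\gamma)\cap\kappa=\gamma$ is a
club in $W$. So for large $\gamma\in\Gamma$, the second map above sends
$\gamma$ to $\kappa$. Hence $e_{\alpha,\gamma}(\mu_\gamma)\geq\kappa$, and
therefore $H_\alpha(\mu_\gamma)\cap\kappa=\mu_\gamma$. Given a club
$C\in W$, choose $\alpha$ with $C\in W\|\alpha$. For all large $\gamma$
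we have $C\in H_\alpha(\mu_\gamma)$, and so $\mu_\gamma\in C$.

It remains to see that $\Gamma'$ is full. Let $h(\mu_\gamma)<\mu_\gamma^+$
for each $\gamma$. Increasing $h$, we may assume that
$h(\mu_\gamma)\in d_\gamma$. Then $h(\mu_\gamma)^*<g(\gamma)$. So for
almost all $\alpha$ and all large $\gamma$,
$$h(\mu_\gamma)^*<f_\alpha(\gamma)=f_\alpha(\mu_\gamma)^*,$$
whence $h(\mu_\gamma)<f_\alpha(\mu_\gamma)$.
\end{proof}

Fullness will be applied through the following lemma.

\begin{lemma}
Let $\Gamma$ be full, and let $X\subseteq\kappa$ with $\card(X)<\kappa$.
Then for almost all $\alpha$, all large $\gamma\in\Gamma$, and every
$x\in X$, the following holds. Let $\cC$ and $\cH$ be the collapses of
$H_\alpha(\gamma)$ and $H_\alpha(\gamma\cup\{x\})$, and let
$e:\cC\lra\cH$ be the natural map. Then $e$ is the embedding of the
non-dropping main branch of a finite $k(\alpha)$-maximal tree on $\cC$.
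\end{lemma}

\begin{proof}[Proof of Lemma 3.8]
For each $\beta\in O$, choose $\beta'\in O$ with
$f^X_\beta<^*f_{\beta'}$. Let $\alpha\in O$ have cofinality $\tau$ and be
closed under $\beta\mapsto\beta'$. If
$f_\alpha(\gamma)<f^X_\alpha(\gamma)$ for unboundedly many $\gamma$, then
(4) gives a $\beta<\alpha$ with $f_\alpha(\gamma)<f^X_\beta(\gamma)$ for
all of them. This contradicts $f^X_\beta<^*f_{\beta'}<^*f_\alpha$. So
$f^X_\alpha(\gamma)=f_\alpha(\gamma)$ for all large $\gamma$.

Take such a $\gamma$, also large enough for the proof of Lemma~3.4. Let
$x\in X$ and $k=k(\alpha)$. Then $\cH\in W$, and $\cH$ has the same
subsets of $\gamma$ as $\cC$. Let $q$ be the collapse of $p(\alpha)$ in
$\cH$. It is solid, and the theory of $\cH$ in $\gamma$ and $q$ is
$T(\alpha)\cap\gamma$, which is not in $\cH$. Therefore
$\rho_{k+1}(\cH)=\gamma$ and $p_{k+1}(\cH)=q$. So $\cC$ is the core of
$\cH$ and $e$ is the core map. Since $\cH$ is generated by $\gamma$ and
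finitely many other points, 2.2(c) applies.
\end{proof}

\section{Regular cardinals that become singular}

\begin{theorem}
Let $W$ be a weakly iterable weasel. Suppose that $\kappa$ is a singular
cardinal, $W$ is correct at $\kappa$, and $\kappa$ is regular in $W$.
\begin{list}{}{}
\item[(a)] $\kappa$ is measurable in $W$; in fact, $o^W(\kappa)>0$.
\item[(b)] If $\cf(\kappa)>\omega$, then $o^W(\kappa)\geq\cf(\kappa)$.
\item[(c)] If $o^W(\kappa)<\kappa$, then there is a closed unbounded
$\Gamma\subseteq\kappa$ of order type $\cf(\kappa)$ with the following
property. For each $x\in\pow(\kappa)\cap W$, all large $\gamma\in\Gamma$
satisfy $o^W(\gamma)<o^W(\kappa)$ and
$$\gamma\in x\ \Longleftrightarrow\ x\in U^W(\kappa,o^W(\gamma)).$$
\end{list}
\end{theorem}

If $o^W(\kappa)=1$, then $\cf(\kappa)=\omega$ by (b), and (c) says that
$\Gamma$ is a Prikry sequence over $W$.

We keep the notation of \S3 and fix $\Gamma$ as in 3.3(b). The first lemma
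puts a measure on the $W$-sequence once enough of its fragments are there.
It is the only place where double successors matter.

\begin{lemma}
Let $\delta\in[\kappa_0,\kappa]$ be a limit cardinal, let $\eta<\delta$,
and let $U\subseteq\pow(\delta)\cap W$. Suppose that
$$U\cap W\|a=U^{\cN_a}(\delta,\eta)$$
for stationarily many $a\in S_\delta$. Then $\eta<o^W(\delta)$ and
$U=U^W(\delta,\eta)$.
\end{lemma}

\begin{proof}[Proof of Lemma 4.2]
Clearly $U$ is an ultrafilter on $\pow(\delta)\cap W$. Let
$M=\ult(W\|\delta^+,U)$. This structure has cardinality $\delta^+$, and
$\delta^{++}=(\delta^{++})^W$. So there is a passive level $\cN$ that
projects to $\delta^+$ and is higher than the wellfounded part of $M$.

Let $\chi$ be large and regular. Choose $Y\prec H(\chi)$ containing $U$
and $\cN$, such that $a=Y\cap\delta^+$ belongs to the given stationary
set. Let $\sigma$ be the uncollapse of $Y$, and let
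$\sigma(\bar\cN)=\cN$. Since $\cN$ is sound, $Y\cap\cN$ is the hull of
$a$ and the standard parameters in $\cN$, so it belongs to $W$. The
ordinal $a$ is not an index, because $\cN_a$ has a measure on $\delta$.
By 2.2(a), $\bar\cN$ is a level of $W$. As $a=(\delta^+)^{\bar\cN}$, we
have $\bar\cN\is\cN_a$.

Now $\sigma^{-1}(U)=U^{\cN_a}(\delta,\eta)$, and $\sigma^{-1}(M)$ is the
ultrapower of $W\|a$ by this measure. The index of the measure is the
$\delta^{++}$ of that ultrapower, which is wellfounded up to that point.
By elementarity, the index is less than $\OR^{\bar\cN}$. So
$\sigma^{-1}(U)=U^{\bar\cN}(\delta,\eta)$. Applying $\sigma$, we get
$U=U^\cN(\delta,\eta)=U^W(\delta,\eta)$.
\end{proof}

For $\gamma<\kappa$ and $\eta\leq o^W(\gamma)$, define an ultrafilter on
$\pow(\kappa)\cap W$ by
$$V(\gamma,\eta)=\left\{\begin{array}{ll}
\{x\mid x\cap\gamma\in U^W(\gamma,\eta)\}&\mbox{if }\eta<o^W(\gamma),\\
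\{x\mid\gamma\in x\}&\mbox{if }\eta=o^W(\gamma).
\end{array}\right.$$

\begin{lemma}
For almost all $\alpha$ and all large $\gamma\in\Gamma$, the following
holds with $\cC=\cN_{f_\alpha(\gamma)}$. If $\eta<\gamma$ and
$\eta\leq o^W(\gamma)$, then $U^\cC(\gamma,\eta)$ and
$U^{\cN_\alpha}(\kappa,\eta)$ exist, and for every
$x\in\pow(\kappa)\cap H_\alpha(\gamma)$,
$$x\in U^{\cN_\alpha}(\kappa,\eta)\ \Longleftrightarrow\
x\cap\gamma\in U^\cC(\gamma,\eta)\ \Longleftrightarrow\
x\in V(\gamma,\eta).$$
\end{lemma}

\begin{proof}[Proof of Lemma 4.3]
Let $\alpha$ satisfy Lemma~3.8 for $X=\Gamma$. In $W$, there are club many
$\gamma$ for which some $Y\prec W\|\kappa^+$ contains $\cN_\alpha$ and
satisfies $Y\cap\kappa=\gamma$. All large $\gamma\in\Gamma$ are among
them. By soundness, the uncollapse of $Y$ then extends the uncollapse of
$H_\alpha(\gamma)$. It is fully elementary, has critical point $\gamma$,
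and sends $\gamma$ to $\kappa$ and $\cC$ to $\cN_\alpha$. So
$(\gamma^+)^\cC<\OR^\cC$, and the first equivalence holds as soon as
$U^\cC(\gamma,\eta)$ exists.

Let $\pi:\cH\lra\cN_\alpha$ be the uncollapse of
$H_\alpha(\gamma\cup\{\gamma\})$, and let $e:\cC\lra\cH$ be the natural
map. Then $\crit(e)=\gamma$. By Lemma~3.8, Lemma~2.7 applies to $e$.

Suppose that $\eta<o^W(\gamma)$. The map $\pi$ is elementary from
$\cH\|e(\gamma)$ to $W\|\kappa$, and it fixes $\eta$, $\gamma$ and the
subsets of $\gamma$. So $U^\cH(\gamma,\eta)$ exists and equals
$U^W(\gamma,\eta)\cap\cH$. By Lemma~2.7, it equals $U^\cC(\gamma,\eta)$.

Suppose that $\eta=o^W(\gamma)$. The measure derived from $e$ is
$$\{x\cap\gamma\mid x\in\pow(\kappa)\cap H_\alpha(\gamma)\ \land\
\gamma\in x\}.$$
By Lemma~2.7, it is one of the measures of $\cC$ on $\gamma$. Taking
$x=\{\xi<\kappa\mid o^W(\xi)=\eta\}$ and using (1), we see that it is
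$U^\cC(\gamma,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
We begin with a claim that gives (a) when $\eta=0$.

\bigskip
\noindent{\bf Claim 4.1.1.} {\it If $\eta<\kappa$ and
$o^W(\gamma)\geq\eta$ for unboundedly many $\gamma\in\Gamma$, then
$o^W(\kappa)>\eta$.}
\bigskip

Let $D$ be an ultrafilter on the set of these $\gamma$ that contains all
its tails. Put
$$U=\{x\in\pow(\kappa)\cap W\mid
\{\gamma\mid x\in V(\gamma,\eta)\}\in D\}.$$
Let $\alpha$ be as in Lemma~4.3. Every subset of $\kappa$ in $W\|\alpha$
belongs to $H_\alpha(\gamma)$ for all large $\gamma$. Hence
$U\cap W\|\alpha=U^{\cN_\alpha}(\kappa,\eta)$. The claim now follows from
Lemma~4.2.

\bigskip

For (b), assume that $\nu>\omega$.

\bigskip
\noindent{\bf Claim 4.1.2.} {\it For each $\eta<\nu$, the set
$E=\{\gamma\in\Gamma\mid o^W(\gamma)=\eta\}$ is nonstationary in
$\kappa$.}
\bigskip

Suppose otherwise. Then $E'=E\cap\lim(E)$ is unbounded in $\kappa$. For
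$\delta\in E'$, choose an ultrafilter $D_\delta$ on $E\cap\delta$ that
contains all tails, and put
$$U_\delta=\{z\in\pow(\delta)\cap W\mid z\cap E\in D_\delta\}.$$
Since $o^W(\delta)=\eta$, Lemma~4.2 gives a club
$c_\delta\subseteq S_\delta$ such that no $a\in c_\delta$ satisfies
$U_\delta\cap W\|a=U^{\cN_a}(\delta,\eta)$. As $\Gamma$ is full, 3.5(c)
gives an $\alpha$ as in Lemma~4.3 such that $f_\alpha(\delta)\in c_\delta$
for all large $\delta\in E'$.

Fix such a $\delta$, so large that Lemma~4.3 applies to $\delta$ and to a
tail of $E\cap\delta$. Put $a=f_\alpha(\delta)$, and let
$x\in\pow(\kappa)\cap H_\alpha(\delta)$. For all large
$\gamma\in E\cap\delta$, we have $x\in H_\alpha(\gamma)$, and so
$$x\cap\delta\in U^{\cN_a}(\delta,\eta)\ \Longleftrightarrow\
x\in U^{\cN_\alpha}(\kappa,\eta)\ \Longleftrightarrow\ \gamma\in x.$$
Every subset of $\delta$ in $W\|a$ has the form $x\cap\delta$ for such an
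$x$. Thus $U_\delta\cap W\|a=U^{\cN_a}(\delta,\eta)$, although
$a\in c_\delta$. This proves the claim.

\bigskip

The nonstationary ideal on $\kappa$ is $\nu$-complete. So for each
$\eta<\nu$, club many $\gamma\in\Gamma$ satisfy $o^W(\gamma)\geq\eta$. By
Claim~4.1.1, $o^W(\kappa)\geq\nu$.

For (c), Claim~4.1.1 with $\eta=o^W(\kappa)$ shows that
$o^W(\gamma)<o^W(\kappa)$ for all large $\gamma\in\Gamma$. Let $\cN$ be a
passive level that projects to $\kappa^+$ and contains all the measures of
$W$ on $\kappa$. For almost all $\alpha$, the elementary hull of $\alpha$
and the standard parameters in $\cN$ meets $\kappa^+$ in $\alpha$. By
2.2(a), it collapses to an initial segment of $\cN_\alpha$. Hence
$$U^{\cN_\alpha}(\kappa,\eta)=U^W(\kappa,\eta)\cap W\|\alpha$$
for all $\eta<o^W(\kappa)$. Given $x$, choose such an $\alpha$ with
$x\in W\|\alpha$, and apply Lemma~4.3 with $\eta=o^W(\gamma)$.
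\end{proof}

Combining Theorem~4.1 with the forcings of \cite{Pr} and \cite{Ma}, we
obtain the following characterization.

\begin{corollary}
Let $W$ be a weakly iterable weasel, and let $\nu<\kappa$ be infinite
regular cardinals of $W$. The following are equivalent.
\begin{list}{}{}
\item[(a)] $\cf(\kappa)=\nu$ in some outer model with the same cardinals
as $W$.
\item[(b)] $\cf(\kappa)=\nu$ in some cardinal preserving set generic
extension of $W$.
\item[(c)] Either $\nu=\omega$ and $o^W(\kappa)\geq1$, or $\nu>\omega$ and
$o^W(\kappa)\geq\nu$.
\end{list}
\end{corollary}

Two familiar examples show why Theorem~4.1 has a hypothesis on cardinals.
First, let $\kappa$ be an inaccessible, nonmeasurable cardinal below a
Woodin cardinal of $W$. The stationary tower can give $\kappa$ cofinality
$\omega$ without adding bounded subsets of $\kappa$; see \cite{La}. So
preserving the cardinals up to $\kappa$ is not enough. Second, let $V$ be
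a Prikry extension of $L[U]$ at $\kappa$, and let $W$ be the Dodd-Jensen
core model. Then $W$ has the correct cardinals up to and including
$\kappa^+$, but it has no measurable cardinal. So the clause about
$\kappa^{++}$ cannot be dropped. We do not know whether the clause about
cardinals below $\kappa$ can be.

\section{The Jensen covering property}

\begin{definition}
Following \cite{SchW}, CP$(W,\kappa)$ holds iff each uncountable subset of
$\kappa$ is contained in an element of $W$ of the same cardinality.
\end{definition}

\begin{theorem}
Let $W$ be a weakly iterable weasel, and let $\kappa$ be a singular
cardinal at which $W$ is correct. Suppose that in $W$, $\kappa$ is neither
measurable nor a limit of measurable cardinals. Then every
$X\subseteq\kappa$ with $\card(X)<\kappa$ is contained in some $B\in W$
with $\card(B)<\kappa$.
\end{theorem}

Note that $W$ may have total extenders that overlap $\kappa$, and that
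$\kappa$ may lie below a Woodin cardinal of $W$.

\begin{proof}[Proof of Theorem 5.2]
By Theorem~4.1, $\kappa$ is singular in $W$. Fix any $\Gamma$; it is full
by 3.3(a). Let $\alpha$ and $\gamma$ be as in Lemma~3.8 for $X$, with
$W\|\alpha\prec W\|\kappa^+$. Take $\gamma$ above all measurable cardinals
of $W$ below $\kappa$, and so large that $\kappa\in H_\alpha(\gamma)$. The
set $B=H_\alpha(\gamma)$ belongs to $W$ and has cardinality $\gamma$. We
show that $X\subseteq B$.

Let $x\in X$, and let $e:\cC\lra\cH$ be as in Lemma~3.8. Let $\bar\kappa$
be the collapse of $\kappa$ in $\cC$. It is a singular cardinal of $\cC$.

Suppose that $e$ has a critical point $\delta\leq\bar\kappa$. Then
$\delta\geq\gamma$ and $\delta$ is regular in $\cC$, so
$\delta<\bar\kappa$. By Lemma~2.7, $\cC$ has a measure on $\delta$, and
its index is below $\bar\kappa$. Its image under the uncollapse is a
measure of $W$ on a cardinal in $[\gamma,\kappa)$. This contradicts the
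choice of $\gamma$.

So $e$ is the identity on $\bar\kappa+1$. This means that
$$H_\alpha(\gamma\cup\{x\})\cap\kappa=H_\alpha(\gamma)\cap\kappa,$$
and hence $x\in B$.
\end{proof}

\begin{theorem}
Let $W$ be a weakly iterable weasel with the same cardinals as $V$. If
$\kappa$ is the least ordinal such that CP$(W,\kappa)$ fails, then in $W$,
$\kappa$ is measurable or a limit of measurable cardinals.
\end{theorem}

Both alternatives occur. Prikry forcing gives the first. Diagonal Prikry
forcing at the supremum of $\omega$ measurable cardinals gives the second.

\begin{proof}[Proof of Theorem 5.3]
Let $A\subseteq\kappa$ be a counterexample. Then $A$ is not contained in
any $B\in W$ with $\card^W(B)<\kappa$. Otherwise we could move $A$ below
$\kappa$ by a bijection in $W$, cover it there, and move the cover back.
In particular, $\kappa$ is a cardinal of $W$, and hence a cardinal, and
$A$ is unbounded in $\kappa$. Also $\card(A)<\kappa$, since $\kappa$
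itself is not a cover of the right size. So $\kappa$ is singular, and the
conclusion of Theorem~5.2 fails for $X=A$. Therefore $\kappa$ is
measurable or a limit of measurable cardinals in $W$.
\end{proof}

\end{document}
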